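\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The least order structure]
{An isometrically universal Banach space with the least possible order structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brech and Koszmider showed that an isometrically universal Banach space of a given uncountable density, if there is one, can be chosen of the form $C(K_B)$, where the Boolean algebra $B$ has no uncountable well-ordered chains. We find such a $B$ for which the whole lattice $C(K_B)$ admits a strictly increasing real function and $B$ is a countable union of sets of pairwise incomparable elements. Our space is optimal: it embeds as a vector lattice into every other isometrically universal space $C(K_A)$, and $B$ embeds into the countable power of $A$. The construction also shows, without any additional hypothesis, that an isometric copy of $\ell_\infty$ in $C(K_B)$ need not yield a copy of $\wp(\N)$ in $B$, which answers a question of Brech and Koszmider. Finally, we determine which partial orders are passed from $A$ to $A'$ by all unital isometric embeddings of $C(K_A)$ into $C(K_{A'})$, and which trees are passed by all isometric embeddings.
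\end{abstract}

\maketitle

\section{Introduction}

We write $K_A$ for the Stone space of a Boolean algebra $A$ and identify the elements of $A$ with the clopen subsets of $K_A$. For a compact Hausdorff space $K$, the space $C(K)$ of continuous real functions carries the supremum norm and the pointwise order. Let $\mathcal B_\kappa$ be the class of Banach spaces of density at most $\kappa$. A member of $\mathcal B_\kappa$ is isometrically universal for this class if it contains a linearly isometric copy of every other member.

If an algebra $A$ of cardinality $\kappa$ contains copies of all algebras of that cardinality, then $C(K_A)$ is isometrically universal for $\mathcal B_\kappa$. For $\kappa=2^\omega$, universal objects of both kinds exist under GCH and consistently fail to exist (see \cite{dowhart, shelahusvyatsov} and the survey \cite{survey}). C. Brech and P. Koszmider proved in \cite{BK} that the converse implication fails whenever $\kappa$ is uncountable and $\mathcal B_\kappa$ has an isometrically universal member: one such member is then $C(K_B)$ for an algebra $B$ without uncountable well-ordered chains. They also asked:
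\begin{itemize}
\item Which objects, other than uncountable well-ordered chains, can be omitted in this way?
\item For which $A$ does an isometric embedding of $C(K_A)$ into $C(K_{A'})$ guarantee a Boolean embedding of $A$ into $A'$?
\item Is $\wp(\N)$ such an algebra?
\end{itemize}

Call a partial order \emph{special} if it is the union of countably many sets of pairwise incomparable elements. Our main result strengthens the theorem of \cite{BK} and shows that, as far as the lattice of continuous functions is concerned, nothing more can be omitted.

\begin{theorem}\label{main}
Let $\kappa$ be uncountable and suppose that $\mathcal B_\kappa$ has an isometrically universal member. Then there is a Boolean algebra $B$ of cardinality $\kappa$ such that $C(K_B)$ is isometrically universal for $\mathcal B_\kappa$ and the following hold.
\begin{enumerate}
\item There is a function $\Theta:C(K_B)\rightarrow\R$ such that $\Theta(f)<\Theta(g)$ whenever $f\leq g$ and $f\neq g$.
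\item $B$ is special, and no infinite subalgebra of $B$ has the Grothendieck property.
\item If $A$ is any Boolean algebra such that $C(K_A)$ is isometrically universal for $\mathcal B_\kappa$, then there is an injective vector lattice homomorphism from $C(K_B)$ into $C(K_A)$, and $B$ is isomorphic to a subalgebra of $A^\N$. If moreover $\kappa\leq 2^\omega$ and $A$ has the countable separation property, then $B$ is isomorphic to a subalgebra of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{mainprop} to an isometrically universal $X\in\mathcal B_\kappa$. The resulting $C(K_B)$ contains $X$, so it is isometrically universal. The space $C(M)$ of that proposition belongs to $\mathcal B_\kappa$, so it embeds isometrically into every $C(K_A)$ as in (3).
\end{proof}

By (1), every chain of continuous functions on $K_B$ is order isomorphic to a set of reals. So $C([0,\omega_1])$, which embeds isometrically into $C(K_B)$, admits no positive injective operator into it, and $K_B$ does not map even onto the convex set of Radon probability measures on $[0,\omega_1]$. By (2), $B$ has no uncountable chain of any order type and no copy of $\wp(\N)$. Proposition \ref{mainprop} applies to any infinite-dimensional Banach space $X$, and the case $X=\ell_\infty$ answers the third question in the negative in ZFC.

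Part (3) concerns the first question. If a partial order or a lattice is omitted by some isometrically universal $C(K_A)$, then it is omitted by $C(K_B)$. Likewise, if one such $A$ has a property inherited by subalgebras and countable powers, then $B$ has it too. The property considered in \cite{BK} is of this kind. For $\kappa=2^\omega$ we also obtain that $\ell_\infty/c_0$ is isometrically universal if and only if $\wp(\N)/Fin$ contains the single algebra $B$.

Our next result addresses the second question and explains the role of special orders. An operator $T$ is \emph{unital} if $T1=1$. A set $G\subseteq A\setminus\{0,1\}$ is \emph{binary} if it is closed under complements and each finite subset of $G$ with empty intersection has two disjoint members. Interval algebras, tree algebras of rooted trees, and the clopen algebras of the spaces of cliques of graphs all have binary sets of generators.

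\begin{theorem}\label{second}
Let $A$ be a Boolean algebra, and let $\mathcal U$ be the class of all Boolean algebras $A'$ such that there is a unital isometric embedding of $C(K_A)$ into $C(K_{A'})$.
\begin{enumerate}
\item A set $P\subseteq A$ order embeds into every $A'\in\mathcal U$ if and only if $P$ is special.
\item If $A$ is generated by a binary set $G$, then $A$ embeds as a Boolean algebra into every $A'\in\mathcal U$ if and only if $G$ is special.
\end{enumerate}
The word ``unital'' can be dropped in (1) if $P$ is a tree, and in both statements if the chains of $P$, respectively $G$, have bounded finite length. In general it cannot be dropped in either.
\end{theorem}
\begin{proof}
Apply Section \ref{secclopen} to $X=C(K_A)$ and the set $K$ of Radon probability measures on $K_A$. By Lemma \ref{onto} the clopen algebra of $L$ belongs to $\mathcal U$, and by Proposition \ref{special} it is special. This gives both necessity statements. The rest is contained in Propositions \ref{forced} and \ref{example}.
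\end{proof}

In particular, every isometric embedding yields a Boolean embedding when $K_A$ is the space of cliques of a graph, since the chains of the natural generating set have at most two elements. Complete and edgeless graphs give the two examples noted in \cite{BK}, the free algebras and $FinCofin(\kappa)$.

The work closest to ours after \cite{BK} is that of A. Avil\'es and G. Plebanek \cite{AP}. They study families of pairs $F\subseteq V$, with $F$ closed and $V$ open, in connected compact spaces. They prove that a totally disconnected space represented by such a family in a separably connected space is Corson compact or maps onto $\{0,1\}^{\omega_1}$, and that $\beta\N$ has no such representation in a connected space. Those results concern the connected space itself, whereas we must control all clopen subsets of a preimage. Lemma \ref{path} below adapts the idea behind their Theorem 5.1. Positive embeddings of $C(K)$ spaces are investigated in \cite{plebanek}. Chains of functions on dual balls, for an order different from the pointwise one, appear in \cite{kaniasmith}.

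As in \cite{BK}, we take for $K_B$ a totally disconnected preimage of a dual ball, but we obtain it by cutting the ball into overlapping half-spaces. Section \ref{secclopen} describes the preimage and proves (2) of Theorem \ref{main} using convexity alone. Section \ref{secfunctions} proves (1), for which the symmetry of the ball is essential. The overlaps are what makes (3) possible in Section \ref{secminimal}. Section \ref{secforced} completes the proof of Theorem \ref{second}.

We do not know whether some choice of $B$ makes the countable power in (3) unnecessary for all $A$. Nor do we decide the problem which motivated \cite{BK}, whether the existence of an isometrically universal Banach space implies that of a universal Boolean algebra.

For Boolean algebras we refer to \cite{koppelberg}. We put $\N=\{1,2,\dots\}$. An algebra $A$ has the Grothendieck property if weak$^*$ null sequences in $C(K_A)^*$ are weakly null. It has the countable separation property if any two disjoint open $F_\sigma$ subsets of $K_A$ are separated by a clopen set. An order embedding is a map $e$ such that $p\leq q$ is equivalent to $e(p)\leq e(q)$. Dual balls always carry the weak$^*$ topology.

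\section{Chains of clopen sets in preimages of convex sets}\label{secclopen}

In this section $X$ is a Banach space, $K$ is a nonempty closed convex subset of $B_{X^*}$, and $I$ is a dense subset of $X\times\R$. With $i=(z,q)\in I$ we associate the continuous affine function
\[f_i(x)=x(z)+q\qquad (x\in K).\]
A \emph{pattern} is an element of $\{-1,1\}^J$ for some $J\subseteq I$.

\begin{definition}
A pattern $w$ is admissible at $x\in K$ if $w(i)f_i(x)>-1$ for all $i$ in its domain. It is admissible if it is admissible at some point of $K$. Let $L$ be the closed subspace of $\{-1,1\}^I$ formed by the patterns all of whose finite restrictions are admissible, and let $B$ be the algebra of clopen subsets of $L$.
\end{definition}

We identify $K_B$ with $L$. Two observations will be used repeatedly.
\begin{enumerate}[(A)]
\item A pattern admissible at $x$ extends to an element of $L$ admissible at $x$: at each new index $i$ put $1$ if $f_i(x)\geq0$ and $-1$ otherwise. In particular, the finite restrictions of elements of $L$ are exactly the finite admissible patterns.
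\item If $u,v\in\{-1,1\}^J$ are admissible at $x$, then so is every $w\in\{-1,1\}^J$ such that $w(i)\in\{u(i),v(i)\}$ for all $i\in J$.
\end{enumerate}
Every $b\in B$ depends on a finite set $J\subseteq I$, in the sense that $\sigma|J$ determines whether $\sigma\in L$ belongs to $b$. By (A), the expression $w\in b$ therefore makes sense for every admissible $w$ whose domain includes $J$.

\begin{lemma}\label{onto}
There is a continuous surjection $\pi:L\rightarrow K$.
\end{lemma}
\begin{proof}
Let $\sigma\in L$. By compactness there is $x\in K$ such that $\sigma(i)f_i(x)\geq-1$ for all $i\in I$. Such an $x$ is unique. Indeed, if $x\neq x'$, the density of $I$ gives $i$ with $f_i(x)>1$ and $f_i(x')<-1$, and no value of $\sigma(i)$ suits both points. Put $\pi(\sigma)=x$. The graph of $\pi$ is closed, so $\pi$ is continuous, and it is onto by (A).
\end{proof}

\begin{lemma}\label{path}
Let $n\in\N$ and $R\subseteq J\subseteq I$, where $\|z\|\leq n$ for all $(z,q)\in J$. Suppose that $u,v\in\{-1,1\}^J$ are admissible and $u|R=v|R$. Then there are
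\[u=w_0,\ w_1,\ \dots,\ w_{n+2}=v\]
in $\{-1,1\}^J$, all equal on $R$, such that any two consecutive ones are admissible at a common point.
\end{lemma}
\begin{proof}
Let $u$ be admissible at $x$ and $v$ at $x'$. Put $x_k=x+\frac{k}{n+1}(x'-x)$ for $0\leq k\leq n+1$. By convexity $u|R$ is admissible at every $x_k$. For $1\leq k\leq n+1$ let $w_k|R=u|R$, and for $i\in J\setminus R$ choose $w_k(i)$ so that
\[w_k(i)\big(f_i(x_{k-1})+f_i(x_k)\big)\geq0.\]
As $|f_i(x_k)-f_i(x_{k-1})|\leq 2n/(n+1)<2$, the pattern $w_k$ is admissible at both $x_{k-1}$ and $x_k$. Thus $w_k$ and $w_{k+1}$ are admissible at $x_k$ for $0\leq k\leq n+1$.
\end{proof}

\begin{proposition}\label{special}
$B$ is special.
\end{proposition}
\begin{proof}
For each $b\in B$ fix a finite set $J(b)$ on which $b$ depends. Let $B_n$ consist of those $b$ for which $|J(b)|\leq n$ and $\|z\|\leq n$ for all $(z,q)\in J(b)$. It is enough to bound the length of the chains in each $B_n$. Indeed, sorting the elements of $B_n$ by the length of the longest chain of $B_n$ below them then splits $B_n$ into finitely many sets of pairwise incomparable elements.

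Suppose that $B_n$ has arbitrarily long finite chains. At most $2^{2^n}$ of its elements share the same $J(b)$. So the finite $\Delta$-system lemma \cite{erdosrado} gives a chain $b_0<\dots<b_m$ in $B_n$, with $m=2^n(n+4)$, such that the sets $J(b_l)$ form a $\Delta$-system with some root $R$. Let $J$ be their union, and pick $\sigma_l\in b_{l+1}\setminus b_l$ for $l<m$. Since $|R|\leq n$, at least $n+4$ of these points agree on $R$. Hence there are $l,l'$ with $l'-l\geq n+3$ and $\sigma_l|R=\sigma_{l'}|R$.

Apply Lemma \ref{path} to $u=\sigma_l|J$ and $v=\sigma_{l'}|J$. Each of $b_{l+1},\dots,b_{l'}$ contains $u$ and omits $v$, so it contains $w_k$ and omits $w_{k+1}$ for some $k\in\{0,\dots,n+1\}$. Two of them, say $b<b'$, share the same $k$. Let $w$ agree with $w_k$ on $J(b)$ and with $w_{k+1}$ on $J\setminus J(b)$. It is admissible by (B), and $w\in b$. Since $w_k$ and $w_{k+1}$ agree on $R=J(b)\cap J(b')$, we have $w|J(b')=w_{k+1}|J(b')$, and so $w\notin b'$. This contradicts $b\subseteq b'$.
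\end{proof}

\begin{proposition}\label{grothendieck}
No infinite subalgebra $A$ of $B$ has the Grothendieck property.
\end{proposition}
\begin{proof}
Call $i\in I$ essential if some element of $A$ separates two points of $L$ which differ only at $i$. Let $a\in A$ depend on a finite set $J$, and let $R$ be the set of essential indices in $J$. We claim that $a$ depends on $R$. By Lemma \ref{path} and (B), two admissible patterns on $J$ which agree on $R$ can be joined by a finite sequence in which consecutive patterns are admissible at a common point and differ at just one index, lying in $J\setminus R$. By (A), such consecutive patterns extend to points of $L$ which differ only at that index. So $a$ does not separate them, and the claim follows.

As $A$ is infinite, there are distinct essential indices $i_1,i_2,\dots$. A pair of points witnessing that $i_k$ is essential induces distinct points $p_k,q_k\in K_A$. Each $a\in A$ separates only finitely many of these pairs. Thus $(\delta_{p_k}-\delta_{q_k})_{k}$ is a weak$^*$ null sequence of measures of norm $2$. It lies in $\ell_1(K_A)$, so by Schur's theorem it is not weakly null.
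\end{proof}

The last lemma of this section moves chains of functions from $L$ down to $K$.

\begin{lemma}\label{average}
There is a linear operator $S:C(L)\rightarrow C(K)$ such that $S\varphi$ is nonnegative and nonzero whenever $\varphi$ is.
\end{lemma}
\begin{proof}
Let $\bar f_i=\max(-1,\min(1,f_i))$. For $x\in K$ let $\nu_x$ be the Radon product probability on $\{-1,1\}^I$ which gives the cylinder $[w]$ of a finite pattern $w\in\{-1,1\}^J$ the measure
\[\nu_x([w])=\prod_{i\in J}\frac{1+w(i)\bar f_i(x)}{2}.\]
This number depends continuously on $x$, and it is positive exactly when $w$ is admissible at $x$. In particular the complement of $L$ is a union of open null sets, so $\nu_x(L)=1$. Put $S\varphi(x)=\int_L\varphi\,d\nu_x$. This function is continuous, because the characteristic functions of cylinders span a dense subspace of $C(L)$. If $\varphi\geq0$ is nonzero, then $\varphi\geq c>0$ on $[w]\cap L$ for some finite $w$ admissible at some $x$, and then $S\varphi(x)>0$.
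\end{proof}

\section{Chains of continuous functions on the dual ball}\label{secfunctions}

Now let $K=B_{X^*}$. For $n\geq3$ and $f,g\in C(K)$ write $f\prec_n g$ if $f\leq g$ and
\[g(x)-f(x)>1/n\quad\text{for some $x$ with }\|x\|\leq1-2/n.\]
If $f\leq g$ and $f\neq g$, then $f\prec_n g$ for some $n$, since the functionals of norm less than $1$ are dense in $K$.

Put $\eps_n=1/(4n(n+1))$. For a polynomial $P$ in $k$ variables with rational coefficients, let $C(n,P)$ be the set of all $f\in C(K)$ for which there are $z_1,\dots,z_k\in B_X$ such that
\[|f(x)-P(x(z_1),\dots,x(z_k))|\leq\eps_n\quad\text{for all }x\in K.\]
By the Stone--Weierstrass theorem, for each $n$ these countably many sets cover $C(K)$.

\begin{lemma}\label{bounded}
The lengths of the $\prec_n$-increasing sequences in $C(n,P)$ are bounded by a finite number depending only on $n$ and $P$.
\end{lemma}
\begin{proof}
Write $\eps=\eps_n$ and give $\R^k$ the supremum norm. Choose $\delta>0$ such that $|P(s)-P(t)|\leq\eps$ whenever $s,t\in[-1,1]^k$ and $\|s-t\|\leq2\delta$. Partition $[-1,1]^k$ into finitely many pieces of diameter at most $\delta$.

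Let $g_0\prec_n\dots\prec_n g_m$ be in $C(n,P)$. Let $x_l$ witness $g_l\prec_n g_{l+1}$, and let $Z_l:X^*\rightarrow\R^k$ be the evaluation at the $k$ vectors which witness $g_l\in C(n,P)$. For $x\in K$ and $t\in[-1,1]^k$ we have
\begin{equation}\label{approx}
\|Z_lx-t\|\leq2\delta\ \Longrightarrow\ |g_l(x)-P(t)|\leq2\eps.
\end{equation}
Colour each pair $l<l'<m$ by the ordered pair of pieces containing $Z_lx_{l'}$ and $Z_{l'}x_l$. If $m$ exceeds a bound depending only on the number of pieces, Ramsey's theorem gives a homogeneous set $a<i<b<j<c$. We show that this is impossible. By homogeneity there are $u,v\in[-1,1]^k$ such that, with errors of at most $\delta$, the maps $Z_i$ and $Z_j$ take the following values:
\[
\begin{array}{c|ccc}
 & x_a & x_b & x_c\\ \hline
Z_i & v & u & u\\
Z_j & v & v & u
\end{array}
\]
Put $t_r=v+\frac rn(u-v)$ for $0\leq r\leq n$, and for $0\leq r<n$ put
\[y_r=\Big(1-\frac rn\Big)x_a+\frac rn\,x_c+\frac1n(x_c-x_b).\]
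Then $\|y_r\|\leq(1+2/n)(1-2/n)\leq1$, so $y_r\in K$. The table shows that $Z_iy_r$ is within $(1+2/n)\delta\leq2\delta$ of $t_r$, and that $Z_jy_r$ is within $2\delta$ of $t_{r+1}$. Since $g_i(y_r)\leq g_j(y_r)$, (\ref{approx}) gives $P(t_r)\leq P(t_{r+1})+4\eps$. Adding these inequalities we get $P(v)-P(u)\leq4n\eps$. Using (\ref{approx}) once more, at $x_b$, we obtain
\[\frac1n<g_{b+1}(x_b)-g_b(x_b)\leq g_j(x_b)-g_i(x_b)\leq P(v)-P(u)+4\eps\leq4(n+1)\eps=\frac1n,\]
a contradiction.
\end{proof}

\begin{proposition}\label{theta}
If $K=B_{X^*}$, then both $C(K)$ and $C(L)$ admit strictly increasing real functions.
\end{proposition}
\begin{proof}
For $g\in C(K)$ let $r_{n,P}(g)$ be the largest $m\geq0$ for which there are $g_1,\dots,g_m\in C(n,P)$ with $g_1\prec_n\dots\prec_n g_m\prec_n g$. By Lemma \ref{bounded} this defines a bounded function. It is nondecreasing, because $f\prec_n g\leq g'$ implies $f\prec_n g'$. If $f\leq g$ and $f\neq g$, choose $n$ with $f\prec_n g$ and then $P$ with $f\in C(n,P)$. We get $r_{n,P}(g)\geq r_{n,P}(f)+1$. So a uniformly convergent sum $\Theta_0$ of positive multiples of all the functions $r_{n,P}$ is strictly increasing on $C(K)$. By Lemma \ref{average}, $\Theta_0\circ S$ is strictly increasing on $C(L)$.
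\end{proof}

Here convexity alone would not suffice. The functions $\mu\mapsto\mu([0,\alpha])$, for $\alpha<\omega_1$, form a strictly increasing sequence on the set of Radon probability measures on $[0,\omega_1]$.

\section{Minimality of the preimage}\label{secminimal}

We use Holszty\'nski's theorem \cite{holsztynski}: if $M$ and $N$ are compact and $T:C(M)\rightarrow C(N)$ is a linear isometric embedding, then there are a closed $F\subseteq N$, a continuous surjection $\psi:F\rightarrow M$ and a continuous $e:F\rightarrow\{-1,1\}$ such that $Tf(y)=e(y)f(\psi(y))$ for all $y\in F$ and $f\in C(M)$.

\begin{lemma}\label{measures}
For $T$ as above, the formula $\mu_y(f)=T1(y)\cdot Tf(y)$ defines a continuous map $y\mapsto\mu_y$ from $N$ into $B_{C(M)^*}$ whose range contains all Dirac measures.
\end{lemma}
\begin{proof}
Continuity and the bound on the norm are clear. For $y\in F$ we have $\mu_y=e(y)^2\delta_{\psi(y)}=\delta_{\psi(y)}$.
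\end{proof}

We keep $K=B_{X^*}$. Say that $I$ is \emph{generic} if a finite pattern $w$ is admissible whenever the non-strict inequalities $w(i)f_i(x)\geq-1$ have a common solution in $K$.

\begin{lemma}\label{generic}
If $X$ has infinite density $\kappa\leq2^\omega$, then there is a generic dense $I\subseteq X\times\R$ of cardinality $\kappa$.
\end{lemma}
\begin{proof}
Let $(O_\alpha)_{\alpha<\kappa}$ be a base of nonempty open subsets of $X\times\R$. We choose distinct points $i_\alpha\in O_\alpha$ by recursion. For a finite admissible pattern $w$ on the indices chosen before $\alpha$, let $V_w$ be the set of points at which it is admissible. We require that
\[\sup\{s f_{i_\alpha}(x):x\in V_w\}\neq-1\]
for all such $w$ and $s=\pm1$. The set $O_\alpha$ contains $\{z\}\times W$ for some $z$ and some open interval $W$, and fewer than $2^\omega$ points of $W$ are excluded. So the choice is possible.

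We check genericity by induction on the size of a pattern. Suppose that the non-strict inequalities of a finite pattern hold at $x$. Let $i_\alpha$ be its last index, $s$ its value there, and $w$ the rest of the pattern. By the inductive hypothesis there is $x'\in V_w$. The segment from $x'$ to $x$, with $x$ removed, lies in $V_w$, so $x\in\overline{V_w}$. Hence the supremum above is at least $-1$, and therefore greater than $-1$. So the whole pattern is admissible.
\end{proof}

Let $Y$ be the $\ell_1$-sum of $X$, $\ell_1(I)$ and $\R$, and let
\[M=B_{Y^*}=K\times[-1,1]^I\times[-1,1].\]

\begin{proposition}\label{minimal}
Suppose that $C(M)$ embeds isometrically into $C(K_A)$. Then there is an injective vector lattice homomorphism from $C(L)$ into $C(K_A)$, and $B$ embeds into $A^\N$. If $I$ is generic and $A$ has the countable separation property, then $B$ embeds into $A$.
\end{proposition}
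\begin{proof}
Regard $Y$ as a subspace of $C(M)$. By Lemma \ref{measures}, $y\mapsto\mu_y|Y$ is a continuous surjection from $K_A$ onto $M$. Write it as $y\mapsto(x_y,t_y,s_y)$. The points $1/n$ have pairwise disjoint neighbourhoods, so there are pairwise disjoint clopen sets $U_n\supseteq\{y:s_y=1/n\}$, for $n\geq2$.

For $n\geq2$ and $i\in I$ consider the continuous function
\[g_{n,i}(y)=f_i(x_y)+(1-2/n)\,t_y(i).\]
Choose a clopen set $C_{n,i}$ which includes $\{g_{n,i}\geq1/n\}$ and misses $\{g_{n,i}\leq-1/n\}$. Define a continuous map $p_n:K_A\rightarrow\{-1,1\}^I$ by letting $p_n(y)(i)=1$ exactly when $y\in C_{n,i}$. If $\sigma=p_n(y)$, then $\sigma(i)g_{n,i}(y)>-1/n$, and so $\sigma(i)f_i(x_y)>-1+1/n$, for every $i$. Thus $p_n$ takes its values in $L$.

We claim that $\bigcup_np_n[U_n]$ is dense in $L$. Let $w\in\{-1,1\}^J$ be a finite pattern admissible at $x$. Take $n\geq2$ with $w(i)f_i(x)\geq-1+3/n$ for all $i\in J$, and then $y$ with $x_y=x$, $t_y|J=w$ and $s_y=1/n$. We have $y\in U_n$ and $w(i)g_{n,i}(y)\geq1/n$ for $i\in J$. So $p_n(y)$ extends $w$, which proves the claim.

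It follows that the homomorphisms
\[b\mapsto(p_n^{-1}[b])_{n\geq2}\qquad\text{and}\qquad\varphi\mapsto\sum_{n\geq2}2^{-n}\,1_{U_n}\cdot(\varphi\circ p_n),\]
of Boolean algebras and of vector lattices respectively, are injective.

For the last statement put $g_i(y)=f_i(x_y)+t_y(i)$. The countable separation property gives a clopen set $C_i$ which includes $\{g_i>0\}$ and misses $\{g_i<0\}$. Define $p$ from the sets $C_i$ as before. Now $p(y)(i)f_i(x_y)\geq-1$ for all $i$, so $p(y)\in L$ because $I$ is generic. If $w\in\{-1,1\}^J$ is admissible at $x$, and $x_y=x$, $t_y|J=w$, then $w(i)g_i(y)>0$ on $J$, and so $p(y)$ extends $w$. Hence the compact set $p[K_A]$ is all of $L$, and $B$ embeds into $A$.
\end{proof}

\begin{proposition}\label{mainprop}
Let $X$ be an infinite-dimensional Banach space of density $\kappa$. There are a Boolean algebra $B$ of cardinality $\kappa$ and a compact space $M$ of weight $\kappa$ such that $X$ embeds isometrically into $C(K_B)$, statements (1) and (2) of Theorem \ref{main} hold, and the conclusions of (3) hold for every $A$ such that $C(M)$ embeds isometrically into $C(K_A)$.
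\end{proposition}
\begin{proof}
Take $K=B_{X^*}$ and a dense $I\subseteq X\times\R$ of cardinality $\kappa$, chosen by Lemma \ref{generic} if $\kappa\leq2^\omega$. Let $L$, $B$ and $M$ be as above. By Lemma \ref{onto} we have isometric embeddings $X\rightarrow C(K)\rightarrow C(L)$. In particular $|B|\geq\kappa$, while clearly $|B|\leq|I|=\kappa$. The remaining assertions are Propositions \ref{theta}, \ref{special}, \ref{grothendieck} and \ref{minimal}.
\end{proof}

\section{Partial orders which cannot be omitted}\label{secforced}

Let $G$ be a special subset of a Boolean algebra $A$, closed under the complementation $g\mapsto-g$. Fix a partition of $G$ into (possibly empty) sets $G_n$, $n\in\N$, of pairwise incomparable elements, and put $F_n=G_1\cup\dots\cup G_n$. The next lemma is a symmetric form of Kurepa's classical observation that special orders admit strictly increasing maps into $\Q$ (see \cite{todorcevic}).

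\begin{lemma}\label{intervals}
There are functions $m,d:G\rightarrow\R$ such that for all $g,g'\in G$:
\begin{enumerate}
\item $m(-g)=-m(g)$, $d(-g)=d(g)$ and $|m(g)|+d(g)\leq1$;
\item $d(g)\geq3^{-n}/2$ if $g\in F_n$;
\item $m(g')-m(g)\geq d(g)+d(g')$ if $g<g'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g\in G_n$. For $k<n$ put $c_k(g)=1$ if $g$ lies above an element of $G_k$, and $c_k(g)=-1$ otherwise. Put $c_n(g)=0$ and
\[m_0(g)=\sum_{k<n}2c_k(g)3^{-k},\qquad d_0(g)=3^{-n}.\]
For each $k\leq n$ the closed interval with centre $m_0(g)$ and radius $d_0(g)$ is included in
\[\sum_{j<k}2c_j(g)3^{-j}+3^{-k}\,[\,2c_k(g)-1,\ 2c_k(g)+1\,].\]
Taking $k=1$ we get $|m_0(g)|+d_0(g)\leq1$.

Let $g<g'\in G_{n'}$, so that $n\neq n'$. Clearly $c_k(g)\leq c_k(g')$ for $k<\min(n,n')$. If $n<n'$, then $c_n(g)=0<1=c_n(g')$. If $n'<n$, then $g$ lies above no element of $G_{n'}$, so $c_{n'}(g)=-1<0=c_{n'}(g')$. The inclusion above, for the first $k$ with $c_k(g)\neq c_k(g')$, shows that $m_0$ and $d_0$ satisfy (3). As complementation reverses the order, the functions $m(g)=(m_0(g)-m_0(-g))/2$ and $d(g)=(d_0(g)+d_0(-g))/2$ are as required.
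\end{proof}

\begin{lemma}\label{rounding}
Let $T:C(K_A)\rightarrow C(K_{A'})$ be a linear isometric embedding. There are $h:G\rightarrow A'$ and clopen sets $U_1\supseteq U_2\supseteq\dots$ of $K_{A'}$ such that:
\begin{enumerate}[(a)]
\item $h(-g)=-h(g)$ for all $g\in G$;
\item if $g,g'\in F_n$ and $g\leq g'$, then $h(g)\cap U_n\subseteq h(g')$;
\item for each $p\in K_A$ there is $y\in\bigcap_nU_n$ such that, for all $g\in G$, we have $y\in h(g)$ if and only if $p\in g$;
\item if $T$ is unital, then $U_n=K_{A'}$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu_y$ be as in Lemma \ref{measures} and $m,d$ as in Lemma \ref{intervals}. Choose decreasing clopen sets with
\[\{y:\mu_y(1)=1\}\subseteq U_n\subseteq\{y:\mu_y(1)>1-3^{-n}/4\}.\]
Then (d) holds. Put $s_g(y)=\mu_y(1_g-1_{-g})+m(g)$, and let $h(g)$ be a clopen set which includes $\{s_g\geq d(g)/2\}$ and misses $\{s_g\leq-d(g)/2\}$. Since $s_{-g}=-s_g$, these sets can be chosen so that (a) holds. If $\mu_y=\delta_p$, then $s_g(y)\geq d(g)$ when $p\in g$, and $s_g(y)\leq-d(g)$ when $p\notin g$. This gives (c).

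For (b), let $g<g'$ be in $F_n$ and let $y\in h(g)\cap U_n$. As $\|\mu_y\|\leq1$, for every $a\in A$ we have $\mu_y(1_a)=\mu_y(1)-\mu_y(1_{-a})>-3^{-n}/4$. Therefore
\[s_{g'}(y)-s_g(y)=2\mu_y(1_{g'\setminus g})+m(g')-m(g)>-\frac{3^{-n}}2+d(g)+d(g')\geq\frac{d(g)+d(g')}2.\]
Since $s_g(y)>-d(g)/2$, we get $s_{g'}(y)>d(g')/2$, and so $y\in h(g')$.
\end{proof}

\begin{proposition}\label{forced}
Let $T:C(K_A)\rightarrow C(K_{A'})$ be a linear isometric embedding.
\begin{enumerate}
\item A special set $P\subseteq A$ order embeds into $A'$ if $T$ is unital, or the chains of $P$ have bounded finite length, or $P$ is a tree.
\item If $A$ is generated by a special binary set $G$, then $A$ embeds into $A'$ provided that $T$ is unital or the chains of $G$ have bounded finite length.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1) let $G=P\cup\{-p:p\in P\}$. If the chains have bounded length, choose the partition of $G$ so that $G=F_n$ for some $n$. Take $h$ and the sets $U_n$ from Lemma \ref{rounding}.

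Put $U=K_{A'}$ in the unital case, and $U=U_n$ in the case $G=F_n$. By (a)--(c), the map $g\mapsto h(g)\cap U$ is an order embedding of $G$ into the algebra of clopen subsets of $U$, and it preserves complements. That algebra embeds into $A'$, because $U$ is a retract of $K_{A'}$. This proves (1) in these two cases.

The same map preserves disjointness. So if $G$ is binary, it sends finite sets with empty intersection to sets with empty intersection. By Sikorski's extension criterion (see \cite{koppelberg}) it extends to a homomorphism on $A$. The equivalence in (c) passes from the generators to all elements of $A$, so this homomorphism is injective. This proves (2).

It remains to prove (1) for a tree $P$. For $t\in P$, the set $\{s\in P\cap F_n:s\leq t\}$ is a finite chain. Let $h_n(t)$ be the value of $h$ at its largest element, or $\emptyset$ if the chain is empty. Define
\[e(t)=\bigcup_n\big(h_n(t)\cap(U_n\setminus U_{n+1})\big)\ \cup\ \Big(h(t)\cap\bigcap_nU_n\Big).\]
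If $t\in F_k$, then $h_n(t)=h(t)$ for $n\geq k$. So $e(t)$ is the union of $h(t)\cap U_k$ and finitely many other clopen sets, and it belongs to $A'$. By (b), $s\leq t$ implies $e(s)\subseteq e(t)$, and the converse follows from (c).
\end{proof}

\begin{proposition}\label{example}
There are Boolean algebras $A$ and $B$ such that $A$ is generated by a special binary set $G$ and $C(K_A)$ embeds isometrically into $C(K_B)$, but $G$ does not order embed into $B$.
\end{proposition}
\begin{proof}
Order $P=\omega_1\times(\Q\cap(0,1))$ by declaring $(\alpha,q)<(\beta,r)$ if $\alpha\leq\beta$ and $q<r$. Elements with the same second coordinate are incomparable, so $P$ is special. Let $K_A\subseteq\{0,1\}^P$ be the space of upward closed subsets of $P$, and let $g_p=\{E\in K_A:p\in E\}$. The map $p\mapsto g_p$ is an order embedding. The set $G$ of all $g_p$ and their complements is special and generates $A$. It is binary, because for finite $F,H\subseteq P$ the set $\bigcap_{p\in F}g_p\setminus\bigcup_{p'\in H}g_{p'}$ is empty only if $p\leq p'$ for some $p\in F$ and $p'\in H$.

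Let $B$ be given by Proposition \ref{mainprop} for $X=C(K_A)$, and suppose that $(\alpha,q)\mapsto b_{\alpha,q}$ is an order embedding of $P$ into $B$. As in the proof of Urysohn's lemma, the functions
\[\varphi_\alpha(\sigma)=\inf\big(\{q:\sigma\in b_{\alpha,q}\}\cup\{1\}\big)\]
are continuous on $K_B$. Let $\alpha<\beta$. Then $\varphi_\beta\leq\varphi_\alpha$, since $b_{\alpha,q}\subseteq b_{\beta,r}$ whenever $q<r$. At a point of the nonempty set $b_{\beta,1/3}\setminus b_{\alpha,2/3}$ we have $\varphi_\beta\leq1/3$ and $\varphi_\alpha\geq2/3$. Hence $(\Theta(\varphi_\alpha))_{\alpha<\omega_1}$ is a strictly decreasing sequence of reals, which is impossible.
\end{proof}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{AP} A. Avil\'es and G. Plebanek, \emph{On disconnected images of connected spaces}, arXiv:1610.04829.

\bibitem{BK} C. Brech and P. Koszmider, \emph{An isometrically universal Banach space induced by a non-universal Boolean algebra}, arXiv:1505.04776.

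\bibitem{dowhart} A. Dow and K. P. Hart, \emph{A universal continuum of weight $\aleph$}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1819--1838.

\bibitem{erdosrado} P. Erd\H{o}s and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{holsztynski} W. Holszty\'nski, \emph{Continuous mappings induced by isometries of spaces of continuous functions}, Studia Math. \textbf{26} (1966), 133--136.

\bibitem{kaniasmith} T. Kania and R. J. Smith, \emph{Chains of functions in $C(K)$-spaces}, arXiv:1310.4035.

\bibitem{koppelberg} S. Koppelberg, \emph{Handbook of Boolean algebras, Vol. 1}, North-Holland, Amsterdam, 1989.

\bibitem{survey} P. Koszmider, \emph{Universal objects and associations between classes of Banach spaces and classes of compact spaces}, arXiv:1209.4294.

\bibitem{plebanek} G. Plebanek, \emph{On positive embeddings of $C(K)$ spaces}, arXiv:1302.4360.

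\bibitem{shelahusvyatsov} S. Shelah and A. Usvyatsov, \emph{Banach spaces and groups -- order properties and universal models}, Israel J. Math. \textbf{152} (2006), 245--270.

\bibitem{todorcevic} S. Todor\v{c}evi\'c, \emph{Trees and linearly ordered sets}, Handbook of set-theoretic topology, North-Holland, Amsterdam, 1984, 235--293.

\end{thebibliography}

\end{document}
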